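\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\title{A glass phase in a two-dimensional\\ random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct stationary, ergodic, bounded couplings between nearest and next-nearest neighbors of $\Z^2$ for which the Ising model with an independent Gaussian field at every site has a phase transition. For weak disorder and low temperature, (i) the influence of the boundary condition on the spin at the origin does not decay at all, and (ii) almost surely there are uncountably many Gibbs states, any two of which have different magnetizations on a set of positive upper density. So the uniqueness and decay of correlations known for planar ferromagnets in a random field fail when couplings of both signs are allowed. The couplings have exact symmetries on all length scales. These screen the field and let a Peierls argument overcome the Imry--Ma mechanism.
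\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Overview}
According to Imry and Ma \cite{IM75}, two phases cannot coexist in two dimensions in the presence of a random field. If they differ on a positive fraction of a box of side $L$, the field favors one of them by an energy of order $L$, which is enough to pay for an interface. For the ferromagnetic random field Ising model (RFIM), Aizenman and Wehr \cite{AW90} turned this into a proof that the Gibbs state is unique. Camia, Jiang and Newman \cite{CJN18} located regions of exponential decay at high temperature and at strong field, and asked for the true decay rate when temperature and field are both low. After the bounds of \cite{Cha18,AP19}, the decay was shown to be always exponential by Ding and Xia \cite{DX21} and by Aizenman, Harel and Peled \cite{AHP20}.

At low temperature and weak field, all these proofs use the FKG inequality. The argument of Imry and Ma does not refer to the signs of the couplings, and it suggests that no kind of order survives in a planar random field. Without monotonicity it is known only that spatial averages of the magnetization are insensitive to the boundary condition. This was proved in \cite{AW90}, and quantitatively, without translation invariance, by Dario, Harel and Peled \cite{DHP24}. What these results leave open is glassy order: states that differ at a positive density of sites, with differences of irregular sign that cancel on average. Following the spin glass literature \cite{HF87,NS01}, we call such states incongruent. Conjecture~2.1 of \cite{DHP24} predicts that they do not occur in two dimensions.

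In this paper (see Theorems \ref{thm1} and \ref{thm2} below) we show that they do occur in the RFIM itself, with pair interactions of range one and with the random field acting on every spin. The Imry--Ma argument fails because the field energy difference between two of our phases is much smaller than $L$, although the phases differ at order $L^2$ sites.

Our couplings are designed for the purpose. Their law is stationary and ergodic, but they are neither periodic nor independent, and they include diagonal bonds. We do not know whether periodic or independent couplings can produce such a phase, and we make no claim about the Edwards--Anderson model.

The rest of this section contains definitions, results and the main ideas. Section \ref{secCon} constructs the couplings. Section \ref{secScr} proves that the field is screened and Section \ref{secPei} contains the Peierls estimate. The theorems are proved in Section \ref{secMain} and Corollary \ref{cor} in Section \ref{secCor}.

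\subsection{Definitions}
All distances are in the supremum norm. We write $u\sim v$ if $u,v\in\Z^2$ are at distance one, so that each site has eight neighbors. For finite $\Lambda\subseteq\Z^2$, let $\partial_{ex}\Lambda$ be the set of sites outside $\Lambda$ with a neighbor in $\Lambda$. Given couplings $J_{uv}\in[-1,1]$ for $u\sim v$, a field $h\in\mathbb{R}^{\Z^2}$ and a boundary condition $\eta\in\{-1,+1\}^{\partial_{ex}\Lambda}$, consider the probability measure on $\{-1,+1\}^\Lambda$ proportional to
\begin{equation}\label{eqIsing}
\exp\Big[\beta\sum_{\{u,v\}\subseteq\Lambda:\,u\sim v}J_{uv}\sigma_u\sigma_v+\beta\sum_{u\in\Lambda,\,v\notin\Lambda:\,u\sim v}J_{uv}\sigma_u\eta_v+H\sum_{u\in\Lambda}h_u\sigma_u\Big].
\end{equation}
Its expectation is denoted by $\langle\cdot\rangle^{J,h}_{\Lambda,\eta}$. As in \cite{CJN18}, the field term has no factor $\beta$, so the physical disorder strength is $H/\beta$. The $h_u$ are always i.i.d.\ standard Gaussian variables, independent of $J$.

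A \textbf{Gibbs state} is a probability measure on $\{-1,+1\}^{\Z^2}$ whose conditional distributions in finite sets are given by \eqref{eqIsing}. With $\Lambda_L:=[-L,L]^2\cap\Z^2$, define the pseudometric
\begin{equation}
d(\mu,\mu'):=\limsup_{L\to\infty}\frac1{|\Lambda_L|}\sum_{u\in\Lambda_L}|\mu(\sigma_u)-\mu'(\sigma_u)|.
\end{equation}
Two Gibbs states are \textbf{incongruent} if $d(\mu,\mu')>0$.

\subsection{Main results}
Our first result says that the boundary influence need not decay.

\begin{theorem}\label{thm1}
There exist a translation invariant, ergodic law $\mathbb{Q}$ of the couplings and constants $H_0,\epsilon_0,c_0\in(0,\infty)$ such that, whenever $H_0\le H\le\epsilon_0\beta$,
\begin{equation}\label{eqmain}
\E\sup_{\eta,\eta'}\Big[\langle\sigma_0\rangle^{J,h}_{\Lambda_L,\eta}-\langle\sigma_0\rangle^{J,h}_{\Lambda_L,\eta'}\Big]\ge c_0\qquad\text{for every }L\ge1 .
\end{equation}
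Here $\E$ is the expectation over $J\sim\mathbb{Q}$ and $h$.
\end{theorem}

It will be deduced from the following stronger statement.

\begin{theorem}\label{thm2}
Let $\mathbb{Q},H_0,\epsilon_0,c_0$ be as in Theorem \ref{thm1} and let $H_0\le H\le\epsilon_0\beta$. For almost every $(J,h)$ there is an uncountable set of Gibbs states such that $d(\mu,\mu')\ge c_0$ for any two distinct members $\mu,\mu'$.
\end{theorem}

\begin{corollary}\label{cor}
The model with $J\sim\mathbb{Q}$ has a phase transition in $\beta$ and in $H$. Almost surely it has uncountably many Gibbs states if $H_0\le H\le\epsilon_0\beta$, and only one if $\beta<1/56$ or if $H$ exceeds a finite threshold $H_1(\beta)$.
\end{corollary}

\begin{remark}
For every disorder strength $\epsilon=H/\beta\in(0,\epsilon_0]$, the theorems apply at all temperatures $1/\beta\le\epsilon/H_0$. Letting $\beta\to\infty$ with $\epsilon$ and $L$ fixed shows that \eqref{eqmain} also holds for ground states.
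\end{remark}

\begin{remark}
By Theorem 1 of \cite{DHP24}, the spatial average of $\mu(\sigma_u)-\mu'(\sigma_u)$ vanishes for any two Gibbs states, so the order is glassy. Together with FKG, the same result shows that Theorem \ref{thm2} is impossible for nonnegative couplings. For $\mathbb{Q}$-typical $J$, Theorem \ref{thm2} contradicts the averaged statement in Conjecture 2.1 of \cite{DHP24}. It says nothing about the part of that conjecture which concerns translation invariant Hamiltonians.
\end{remark}

\subsection{Ideas of the proofs}
The couplings enforce a system of linear equations over $\F_2$. This system simulates a second one on a coarser lattice, which simulates a third, and so on, in the spirit of \cite{Gac01,DRS12}. Violating an equation on scale $\ell_j$ costs an energy at least of order $\kappa^j\ell_j$, where $\kappa$ is an absolute constant. This rests on linearity testing \cite{BLR93} and on degree reduction by expanders \cite{PY91}. (Codes on expander graphs, as opposed to the plane, are used as models of glassy order in \cite{PSBRK25}.)

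The simulation also hides its data, as in the private circuits of \cite{ISW03}. A bit of level $j$ has many representations, and cannot be read from fewer than $(r/9)^j$ spins, up to constants. The essential point is that $r$ can be made large without changing $\kappa$. Different representations are related by symmetries of the model. So the free energy difference caused by changing such a bit has almost no components of low degree in $h$, and it is of order at most $(9/r)^{j/4}\ell_j\ll\kappa^j\ell_j$. That gauge symmetry removes low degree components was used for spin glasses in \cite{Cha23,CKS24}. We then apply the Peierls argument of Ding and Zhuang \cite{DZ24}, which transforms spins and field together, with a sum over scales as in \cite{FFS84}.

Finally, the data on high levels are sensitive to very small changes of $h$, and changing them changes a positive fraction of the spins. This disorder chaos yields incongruent states. See \cite{Cha14,ANS19} for general relations between small fluctuations, chaos and multiplicity of states.

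Below, $C$ and $c$ denote positive absolute constants that may change from line to line, except where $c$ is declared to be a configuration.

\section{Construction of the couplings}\label{secCon}
\subsection{Simulation of linear systems}
Let $\F:=\F_2$ and $\cE:=\{(0,0),(1,0),(0,1)\}$. A \textbf{system with $b$ bits}, on $\Z^2$ or on a square torus of side at least $9$, is a family $\alpha$ of $b\times b$ matrices $\alpha_{z,e}$ over $\F$, indexed by sites $z$ and $e\in\cE$. A \textbf{configuration} $y$ assigns a vector $y(z)\in\F^b$ to each site. Put
\[
\partial_zy:=\sum_{e\in\cE}\alpha_{z,e}\,y(z+e),\qquad\Def(y):=\{z:\partial_zy\ne0\}.
\]
The coordinates of the condition $\partial_zy=0$ are the \textbf{equations} at $z$. The elements of $\Def(y)$ are the \textbf{defects} of $y$, and a \textbf{solution} is a configuration without defects. A bit is \textbf{free} if it appears in no equation.

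Given a block size $B$, we identify a site $z$ of an ``upper'' lattice with the block $Bz+[0,B)^2$ of a ``lower'' lattice. We write $N(z)$ for the union of the nine blocks within distance one of $z$.

\begin{proposition}\label{propSim}
There are absolute constants $D\in\mathbb{N}$ and $\kappa\in(0,1/2)$ with the following property. Given positive integers $r,m,b'$, let
\begin{equation}\label{eqpar}
b:=Dm,\qquad s:=26rb,\qquad B:=2^{2ms(b'+1)}.
\end{equation}
To each upper system $\alpha'$ with $b'$ bits one can assign a lower system $\alpha$ with $b$ bits, a linear map $\Enc$ from upper to lower configurations, and a map $\Dec$ in the opposite direction. The assignment commutes with translations, and at block $z$ these three objects depend only on data within distance two of $z$. Moreover:
\begin{enumerate}[(i)]
\item Each lower site has at least $m$ free bits. Each lower equation contains at most $108$ bits, and each lower bit appears in at most $4$ equations.
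\item $\Dec\Enc y=y$, and $\Dec(x+g)=\Dec x+\Dec g$ for every solution $g$. The configuration $\Enc y$ vanishes outside $\bigcup_{y(z)\neq0}N(z)$. Its defects lie in the blocks $z\in\Def(y)$, at most $B$ in each.
\item If $z\in\Def(\Dec x)$, then $N(z)$ contains at least $9\kappa B$ defects of $x$.
\item Every $x$ can be written as $\Enc\Dec x+g+w$, where $g$ is a solution and $w$ vanishes on each block $z$ with $N(z)\cap\Def(x)=\emptyset$.
\item If $N(z)$ contains no defect of $x$ or of $x'$, and $\Dec x(z)\ne\Dec x'(z)$, then $x$ and $x'$ agree on at most a fraction $(3/4)^m$ of the sites of block $z$.
\item For a set $S$ of lower sites let $S^*:=\{z:|S\cap N(z)|\ge r\}$. Suppose that $y$ vanishes on $S^*$ and that $S$ meets no block in $\Def(y)$. Then there is a solution $g$ with $\Dec g=0$ such that $\Enc y+g$ vanishes on $S$.
\end{enumerate}
\end{proposition}

By (ii) and (iii), both $\Enc$ and $\Dec$ map solutions to solutions. The proof uses two standard facts.
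\begin{itemize}
\item There is $c>0$ such that for every $n$ some graph with $n$ vertices and maximal degree at most $3$ has at least $c|A|$ edges leaving each vertex set $A$ with $|A|\le n/2$ (see \cite{HLW06}). We call these graphs expanders.
\item If a map $f$ between finite abelian groups satisfies $f(\xi+\xi')=f(\xi)+f(\xi')$ for all but a fraction $\rho$ of the pairs, then $f$ agrees with a homomorphism outside a fraction $6\rho$ of the points (\cite{BLR93}; see Chapter 2 of \cite{Gol17}).
\end{itemize}
We also need matrices that almost commute only with near-scalars.

\begin{lemma}\label{lemRank}
For every $s\ge2$ there are $s\times s$ matrices $A_1,\dots,A_{12}$ over $\F$ such that every $s\times s$ matrix $Z$ satisfies
\[
\min\{\rk Z,\rk(Z+I)\}\le8\max_i\rk[A_i,Z].
\]
\end{lemma}
\begin{proof}
Suppose that the left side equals $\rho\ge1$. Then each eigenvalue of $Z$ in the algebraic closure has geometric multiplicity at most $\max\{s-\rho,s/2\}\le s-\rho/2$. So $\F^s$ is generated as an $\F[Z]$-module by at most $s-\rho/2$ vectors. A matrix commuting with $Z$ is determined by its values on these, and hence the image of $A\mapsto[A,Z]$ has dimension at least $s\rho/2$. There are at most $2^{2st}$ matrices of rank at most $t$. For uniformly random $A$, the probability that $\rk[A,Z]\le\rho/8$ is therefore at most $2^{-s\rho/4}$. Twelve independent matrices fail with probability at most $\sum_{\rho\ge1}2\cdot2^{2s\rho}\,2^{-3s\rho}<1$.
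\end{proof}

For $X=(X_1,\dots,X_{12})$ write $\mathsf{d}X:=\sum_i[A_i,X_i]$.

\begin{lemma}\label{lemComm}
Let $V\subseteq\F^s$ be a subspace of dimension at most $q$, where $24q<s$. There is a linear space $\mathcal{Z}(V)$ of matrices of rank at most $8q$ with the following property. If $\tr G=0$ and $\tr(ZG)=0$ for all $Z\in\mathcal{Z}(V)$, then $G=\mathsf{d}X$ for some $X$ with $X_iV=0$ for all $i$. In particular (take $q=0$), every matrix of trace zero is of the form $\mathsf{d}X$.
\end{lemma}
\begin{proof}
We have $\tr(Z[A_i,X_i])=\tr([Z,A_i]X_i)$. So the annihilator of $\{\mathsf{d}X:X_iV=0\text{ for all }i\}$ under the trace pairing consists of those $Z$ for which every $[A_i,Z]$ has its range in $V$. Let $\mathcal{Z}(V)$ be the set of such $Z$ with rank at most $8q$. By Lemma \ref{lemRank}, the annihilator is $\mathcal{Z}(V)\cup(I+\mathcal{Z}(V))$. A sum of two elements of $\mathcal{Z}(V)$ cannot lie in $I+\mathcal{Z}(V)$, because $24q<s$. Thus $\mathcal{Z}(V)$ is a linear space.
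\end{proof}

\begin{proof}[Proof of Proposition \ref{propSim}]
In this proof, constants do not depend on $r,m,b'$.

\emph{Forms.} Let $T:=(\F^s)^{b'}\times\F^s$, so that $B=|T|^{2m}$. A \textbf{form} is a tuple $M=(M^1,\dots,M^{b'})$ of $s\times s$ matrices. We identify it with the bilinear function $M(\xi,\zeta):=\sum_l\xi_l^\top M^l\zeta$ on $T$. Every bilinear function on $T$ is a form, and a nonzero form is nonzero on at least a quarter of $T$. The operations $\tr$ and $\mathsf{d}$ act on forms componentwise, and $b'\times b'$ matrices act by taking linear combinations of the components. For $y\in\F^{b'}$ and a matrix $P$, let $y\otimes P:=(y_lP)_l$.

Each upper site $z$ will carry thirteen forms $M_z,X_{z,1},\dots,X_{z,12}$. The vector $\tr M_z$ represents the value at $z$. We wish to enforce the vanishing of
\begin{equation}\label{eqG}
G_z:=\sum_{e\in\cE}\alpha'_{z,e}M_{z+e}+\mathsf{d}X_z .
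\end{equation}
Note that $\tr G_z=\partial_z(\tr M)$ and that
\begin{equation}\label{eqG2}
G_z(\xi,\zeta)=\sum_{e\in\cE}M_{z+e}\big((\alpha'_{z,e})^\top\xi,\zeta\big)+\sum_{i=1}^{12}\big[X_{z,i}(A_i^\top\xi,\zeta)+X_{z,i}(\xi,A_i\zeta)\big].
\end{equation}

\emph{Tests.} Regard the thirteen forms at $z$ as \textbf{tables}, that is, as arbitrary functions $T\to\F$. To each $\omega=(\xi,\zeta,\xi',\zeta')\in T^2$ we attach the following tests. For each table $f$ at $z$ there are two linearity tests,
\[
f(\xi+\xi',\zeta)+f(\xi,\zeta)+f(\xi',\zeta)=0,\qquad f(\xi,\zeta+\zeta')+f(\xi,\zeta)+f(\xi,\zeta')=0 .
\]
There is also one consistency test. It says that the right side of \eqref{eqG2} vanishes after each of its $27$ terms $f(\hat\xi,\hat\zeta)$ is replaced by
\[
f(\hat\xi+\xi',\hat\zeta+\zeta')+f(\hat\xi+\xi',\zeta')+f(\xi',\hat\zeta+\zeta')+f(\xi',\zeta').
\]
The replacement changes nothing if $f$ is bilinear. It ensures that, for uniformly random $\omega$, every argument in every test is uniform on $T$.

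\emph{The lower system.} Label the $B$ diagonal sites of block $z$ by the tuples $(\omega_1,\dots,\omega_m)\in(T^2)^m$. At such a site, impose the tests attached to $\omega_1,\dots,\omega_m$ as equations. Use a separate bit, called a \textbf{copy}, for each occurrence of a table entry. For each $\omega_l=(\xi,\zeta,\xi',\zeta')$ add one more copy of $M_z(\xi,\zeta)$, called a display copy. Each diagonal site then has $187m$ copies, and all entries of a given table have equally many copies.

Put an expander on the set of copies of each entry, and realize each of its edges by a \textbf{wire}. This is a lattice path, first horizontal and then vertical, with one new bit at each site it visits. Equations say that consecutive bits are equal and that the end bits equal the two copies. An equation between adjacent sites is assigned to the left or lower one. Likewise, for each display copy, run a wire along its whole row of the block, and equate the copy with the bit of that wire at the diagonal site.

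All copies, wires and linearity tests of $M_z$ lie in the blocks $z-\{0,1\}^2$, and those of $X_{z,i}$ lie in block $z$. A wire through a given site is attached to one of at most six diagonal sites. So each site has at most $Cm$ bits and $Cm$ equations. Choose $D\geq C+1$, and fill up with free bits and trivial equations. If all choices are made by a fixed rule, then (i) and the locality of $\alpha$ hold.

A lower configuration is \textbf{exact} if there are forms $M_z,X_{z,i}$ such that every copy and wire bit has the value of its entry. The solutions are precisely the exact configurations with $G_z=0$ for all $z$.

\emph{Encoding and decoding.} Fix a matrix $P$ of trace one. Let $\Enc y$ be the exact configuration with $M_z=y(z)\otimes P$, $X_z=0$ and free bits zero. It has $G_z=\partial_zy\otimes P$.

For each table, the assignments of values to its copies that come from a form make up a linear space. Fix an element of least Hamming weight in each coset of this space. Subtracting the appropriate one from the values given by $x$ produces a nearest form, which we call the decoded form. Let $\Dec x(z)$ be the trace of the decoded form $M_z$. Property (ii) is now immediate.

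\emph{Proof of (iii).} Suppose that $N(z)$ contains at most $\rho B$ defects, so that at most $\rho DmB$ equations fail there. Consider the fifteen tables in \eqref{eqG}, and give each entry the majority value of its copies. By expansion, this changes at most $C\rho mB$ copies. Each copy appears in at most one test, and a block contains $mB$ tests of each kind, with all $\omega$ equally frequent. So each majority table $f$ fails each of its two linearity tests for at most a fraction $C\rho$ of the $\omega$.

Apply \cite{BLR93} for each fixed $\zeta$. Outside a fraction $C\rho$ of $T$, the table $f$ then agrees with a function $\xi\cdot\phi(\zeta)$. By the second test, $\phi(\zeta+\zeta')=\phi(\zeta)+\phi(\zeta')$ for all but a fraction $C\rho$ of the pairs. Applying \cite{BLR93} to $\phi$, we find that $f$ agrees with a form outside a fraction $C\rho$ of $T$. Hence at most $C\rho mB$ copies disagree with the decoded forms. These forms thus fail at most a fraction $C\rho$ of the consistency tests, which means that their $G_z$ vanishes outside a fraction $C\rho$ of $T$. If $\rho=9\kappa$ is a small enough absolute constant, then $G_z=0$. Taking the trace gives $\partial_z\Dec x=0$.

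\emph{Proof of (iv) and (v).} Let $M_z,X_z$ be the decoded forms of $x$ and let $y=\Dec x$. Let $g$ be the exact configuration with the free bits of $x$ and with first forms $M_z-y(z)\otimes P$, which have trace zero. If $G_z=0$, then $\partial_zy=0$, and we give $g$ the forms $X_z$. Otherwise we choose these twelve forms by Lemma \ref{lemComm} so that \eqref{eqG} vanishes for $g$. Then $g$ is a solution.

If $N(z)$ contains no defect of $x$, then every table with a bit in block $z$ is represented exactly in $x$, and $G_z=0$. So $x=\Enc y+g$ on block $z$, which is (iv). In the situation of (v), the two forms $M_z$ differ. The $m$ display wires in a row then all agree for at most a fraction $(3/4)^m$ of the rows.

\emph{Proof of (vi).} Let $q:=rb$, so that $s=26q$. Say that an entry $f(\xi,\zeta)$ is read if one of its copies or wire bits lies at a site of $S$. If block $z$ contains fewer than $r$ sites of $S$, let $V_z$ be the span of the vectors $\zeta$ in the read entries of the $X_{z,i}$. If $z\notin S^*$, define $V'_z$ in the same way for $M_z$. These spaces have dimension at most $q$.

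For $z\notin S^*$, consider the sum of the three spaces $\mathcal{Z}(V_{z-e})$, $e\in\cE$, and the space of matrices with range in $V'_z$. Its elements have rank at most $25q$, so it does not contain $I$. We can therefore choose $P_z$ with $\tr P_z=1$ and $\tr(ZP_z)=0$ for all $Z$ in this sum. In particular $P_zV'_z=0$. For $z\in S^*$ put $P_z:=P$. Let $M_z:=y(z)\otimes P_z$. All read entries of these forms vanish.

Next we choose $X_z$, with vanishing read entries, such that
\begin{equation}\label{eqX}
\mathsf{d}X_z=\sum_{e\in\cE}\big(\alpha'_{z,e}y(z+e)\big)\otimes P_{z+e}+\partial_zy\otimes P .
\end{equation}
The right side has trace zero. If $z\in\Def(y)$, nothing is read in block $z$, and any solution of \eqref{eqX} will do. If block $z$ contains at least $r$ sites of $S$, then $z+\cE\subseteq S^*$, the right side vanishes, and we take $X_z=0$. In the remaining case $\partial_zy=0$, each component of the right side is annihilated by $\mathcal{Z}(V_z)$, and Lemma \ref{lemComm} applies.

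The exact configuration $x$ with these forms and with free bits zero vanishes on $S$. By \eqref{eqX}, $g:=x+\Enc y$ is a solution, and clearly $\Dec g=0$.
\end{proof}

\subsection{Iterating the simulation}
Fix an integer $r\geq 9(8/\kappa)^4$. Let $m_j:=m_0+\lfloor j^{1/4}\rfloor$ and $\theta_j:=(3/4)^{m_j}$, with $m_0$ so large that
\begin{equation}\label{eqtheta}
\sum_{j\ge0}\theta_j\le1/4 .
\end{equation}
From now on $r$ and $m_0$ count as absolute constants. A system of \textbf{level $j$} has $b_j:=Dm_j$ bits. We pass from level $j+1$ to level $j$ by Proposition \ref{propSim} with parameters $(r,m_j,b_{j+1})$, and denote the block size by $B_j$. Put
\[
\ell_j:=B_0\cdots B_{j-1},\qquad K_j:=\kappa^j\ell_j .
\]
The sequence $B_j$ is nondecreasing, and $\log B_j\le C(1+j^{3/4})$ by \eqref{eqpar}. We have
\begin{equation}\label{eqgrowth}
B_j\ge r\ge4/\kappa,\qquad b_jB_j^2\le C2^j,\qquad 4K_j\le K_{j+1}\le e^{C(j+1)^2}.
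\end{equation}
A site of level $j$, also called a \textbf{$j$-block}, is a square of $\ell_j\times\ell_j$ sites of level $0$. We write $\Enc^j$ for the composition of the encodings from level $j$ down to level $0$. For a configuration $x=x_0$ of level $0$, we put $x_{j+1}:=\Dec x_j$.

\subsection{From equations to pair interactions}\label{subsecGad}
Represent each bit of level $0$ by two \textbf{principal spins}, the bit being $1$ if they differ. A configuration $\sigma$ of the principal spins thus determines a configuration $x(\sigma)$ of level $0$. A nontrivial equation takes the form $\sigma_1\cdots\sigma_{2p}=1$ with $p\le108$. We enforce it by a version of the parity gadget of \cite{CFI92}.

Let $\mathcal{W}$ be the set of $\chi\in\{-1,+1\}^{2p}$ with $\prod_i\chi_i=(-1)^{p-1}$. For each $i\le2p$, take a binary tree whose vertices are the initial segments, of length at most $2p-1$, of the $\chi\in\mathcal{W}$. Its leaves correspond to the elements of $\mathcal{W}$. Join its root to $\sigma_i$. For each $\chi\in\mathcal{W}$, take a path with $2p$ vertices. All the bonds so far have coupling $1$. Finally, join leaf $\chi$ of tree $i$ to vertex $i$ of path $\chi$ by a weak bond with coupling $\gamma\chi_i$. Here $\gamma>0$ is an absolute constant, so small that the absolute values of the weak couplings in a gadget sum to less than one.

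Given $\sigma_1,\dots,\sigma_{2p}$, the interaction $\sum J_{uv}\sigma_u\sigma_v$ of the gadget is maximized with all strong bonds satisfied. The maximum is a constant plus $\gamma\sum_{\chi\in\mathcal{W}}|\sum_i\chi_i\sigma_i|$. It depends only on $\prod_i\sigma_i$, and it is larger when the equation holds than when it fails, by the amount
\begin{equation}\label{eqgap}
\gamma(-1)^{p-1}\sum_{l=0}^{2p}(-1)^l\binom{2p}{l}|2p-2l|=4\gamma\binom{2p-2}{p-1}\ge4\gamma .
\end{equation}
(Sum by parts twice.)

By Proposition \ref{propSim}(i), the principal spins and gadgets form a graph of maximal degree at most $4$. Boundedly many of its vertices belong to each site of level $0$, and edges join equal or adjacent sites. Draw this graph in the plane, with one unit square for each site, using axis-parallel polygonal edges that meet only at common endpoints or at transversal crossings. A fixed local rule with finitely many pictures per square does this, on a grid of some mesh $1/R$. On a finer grid, each crossing can be replaced by the two diagonals of a grid square, so that the edges become internally disjoint paths for the relation $\sim$. Under further refinement all these paths have length $O(R)$, while each has a private area of order $R^2$ in which it can be lengthened. So, for a suitable absolute constant $R$, we may assume that all of them have the same length.

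Rescale the grid to $\Z^2$, so that each site of level $0$ becomes an $R\times R$ square. Give each bond on these paths the coupling $1$, except that the path of a weak bond has the coupling $\gamma\chi_i$ on its last step, the one farthest from the leaf. All other couplings are zero. This defines $J$, with values in $\{0,1,\pm\gamma\}$, and \eqref{eqgap} remains valid.

The \textbf{cell} $\mathcal{C}_a$ of a site $a$ of level $0$ consists of its principal spins, the other spins in the gadgets of its equations, and the unused spins of its square. The cells have bounded size and partition the lattice.

\subsection{The law of the couplings}
A \textbf{tower} consists of nested partitions of $\Z^2$ into square grids of sides $R\ell_j$, $j\ge0$, and a system of level $j$ on the $j$-th grid, each system being obtained from the next by Proposition \ref{propSim}. Finite towers of any height exist, and the rules are local. So the towers form a nonempty compact space on which $\Z^2$ acts continuously. Fix an ergodic invariant probability measure on this space, and let $\mathbb{Q}$ be the law of the couplings built from the system of level $0$.

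\section{Screening of the random field}\label{secScr}
In this section and the next we work in finite volume. Fix $k\ge1$ and any system of level $k$ on the $9\times9$ torus. It determines systems of all lower levels and an Ising model on the torus of side $9R\ell_k$. No constant will depend on $k$ or on the system. Let $W(\sigma,h)$ be the Boltzmann weight of the principal spins after all other spins are summed out. Put $Z(h):=\sum_\sigma W(\sigma,h)$ and $F:=H^{-1}\log Z$, so that $|\partial F/\partial h_u|\le1$.

\subsection{Symmetries}
A configuration $c$ of level $0$ acts on spins and on fields by the following signed permutation. It changes the sign at the second principal spin of each bit where $c$ equals $1$, so that $x(c\sigma)=x(\sigma)+c$. For a given equation, let $\bar c\in\{-1,+1\}^{2p}$ list the sign changes at its principal spins, with the first entry modified if necessary to make the product $1$. Inside the gadget, $c$ replaces the label $\chi$ by $\bar c\chi$ and multiplies tree $i$ by the sign $\bar c_i$. The vertices that subdivide an edge move with that edge, and receive the sign $\bar c_i$ if the edge meets tree $i$. Unused spins are left alone.

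This is an action of the additive group of configurations, and it preserves the law of $h$. It maps each cell $\mathcal{C}_a$ to itself, in a way that depends only on the restriction of $c$ to $a+\cE$. If $c$ satisfies an equation, the interaction of its gadget is invariant. Hence
\begin{equation}\label{eqsym}
W(g\sigma,gh)=W(\sigma,h)\quad\text{and}\quad F(gh)=F(h)\qquad\text{for every solution }g .
\end{equation}
The logarithm of the partition function of a gadget differs from $\beta$ times its maximal interaction by at most $C+H\sum|h_u|$, where the sum is over its non-principal spins. So if $\beta$ is large and each equation violated by $c$ is also violated by $x(\sigma)$, then \eqref{eqgap} gives
\begin{equation}\label{eqgain}
\frac{W(\sigma,h)}{W(c\sigma,ch)}\le\exp\Big[(C-4\gamma\beta)|\Def(c)|+2H\sum_{a\in\Def(c)}\sum_{u\in\mathcal{C}_a}|h_u|\Big].
\end{equation}

On a small set that avoids its defects, an encoded configuration cannot be told apart from a symmetry.

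\begin{lemma}\label{lemHide}
Let $y$ be a configuration of level $i$ and $S$ a set of sites of level $0$. Suppose that no site of $S$ is within distance $2\ell_i$ of a block in $\Def(y)$. Suppose also that, for each block $z$ with $y(z)\ne0$, fewer than $(r/9)^i$ sites of $S$ are within distance $2\ell_i$ of $z$. Then $\Enc^iy$ agrees on $S$ with a solution $g$ such that $g_i=0$.
\end{lemma}
\begin{proof}
Let $S_0:=S$ and $S_{l+1}:=S_l^*$. Each site of level $l$ lies in $N(z)$ for nine values of $z$. So for $A\subseteq S_{l+1}$, the set $\bigcup_{z\in A}N(z)$ contains at least $(r/9)|A|$ elements of $S_l$. By iteration, each block in $S_l$ has at least $(r/9)^l$ sites of $S$ within distance $\ell_l+\dots+\ell_1\le2\ell_l$. Thus $y$ vanishes on $S_i$, and no element of any $S_l$, $l\le i$, lies inside a block in $\Def(y)$.

Start from $y^{(i)}:=y$. Proposition \ref{propSim}(vi) gives successively configurations $y^{(l)}=\Enc y^{(l+1)}+g^{(l)}$ vanishing on $S_l$, where $g^{(l)}$ is a solution with $\Dec g^{(l)}=0$. It applies at each step because, by (ii), all defects stay inside the blocks in $\Def(y)$. Take $g:=\sum_{l<i}\Enc^lg^{(l)}$.
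\end{proof}

We will use the orthogonal (Hoeffding) decomposition $f=\sum_Sf_S$ of a square integrable function of $h$ with respect to the cells. Here $S$ runs over sets of sites of level $0$. The function $f_S$ depends only on the fields in the cells $\mathcal{C}_a$, $a\in S$, and its integral over any one of these cells vanishes. Since the action preserves cells, $(f\circ c)_S=f_S\circ c$. We write $\|\cdot\|$ for the $L^2$ norm, and call $f$ \textbf{invariant} if $f\circ g=f$ for all solutions $g$.

\subsection{Free energy differences}
\begin{proposition}\label{propScr}
There is an absolute constant $C_1$ such that the following holds with $\tau_j:=C_18^{-j}K_j$. If $y$ is a configuration of level $j\le k$ that is nonzero at $p$ sites, and $c=\Enc^jy$, then
\[
\E\exp\big[(F(ch)-F(h))/\tau_j\big]\le e^{p}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1.} Suppose first that $y$ is nonzero at a single site $z$. Let $i:=\lfloor j/2\rfloor$ and let $y'$ be the encoding of $y$ at level $i$. By Proposition \ref{propSim}(ii), $y'$ is supported within distance $2\ell_j$ of $z$ and has at most $3\ell_j/\ell_i$ defects. For a site $a$ of level $0$ put
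\[
t^\circ_a:=(9/r)^i\,1\{a\text{ is within }4\ell_j\text{ of }z\}+1\{a\text{ is within }2\ell_i\text{ of }\Def(y')\},
\]
and $t_a:=\sum_{e\in\cE}t^\circ_{a+e}$. Since $\ell_i\le r^{-i}\ell_j$ and $(9/r)^{1/4}\le\kappa/8$, we can choose $C_1$ so that
\begin{equation}\label{eqmass}
\sum_at_a|\mathcal{C}_a|\le C\big((9/r)^i\ell_j^2+\ell_i\ell_j\big)\le(\tau_j/2)^2 .
\end{equation}
Write $|\nabla f|_t^2:=\sum_at_a\sum_{u\in\mathcal{C}_a}(\partial f/\partial h_u)^2$. We claim that
\begin{equation}\label{eqPoin}
\|f\|^2\le\E|\nabla f|_t^2\qquad\text{if $f$ is invariant and }f\circ c=-f .
\end{equation}
Indeed, if $\sum_{a\in S}t_a<1$, then Lemma \ref{lemHide} applies to $y'$ and $S+\cE$. So $c$ acts on the cells of $S$ in the same way as some solution $g$. Then $-f_S=f_S\circ c=f_S\circ g=f_S$, and $f_S=0$. Therefore
\[
\|f\|^2\le\sum_at_a\sum_{S\ni a}\|f_S\|^2 .
\]
The inner sum is the expected variance of $f$ given the fields outside $\mathcal{C}_a$. The Gaussian Poincar\'e inequality now gives \eqref{eqPoin}.

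\emph{Step 2.} In general write $c=c_1+\dots+c_p$, with each $c_l$ as in Step 1. Then
\[
\Delta:=F\circ c-F=\sum_{l=1}^p\Delta_l,\qquad\Delta_l:=F\circ(c_1+\dots+c_l)-F\circ(c_1+\dots+c_{l-1}).
\]
These functions are invariant by \eqref{eqsym}, and $\Delta_l\circ c_l=-\Delta_l$. We use a variant of Herbst's argument. Let $0\le\lambda\le1/\tau_j$ and $\phi:=e^{\lambda\Delta/2}$. Fix $l$, let $t$ be the weights associated with $c_l$, and put $\phi':=\phi\circ c_l$. By \eqref{eqmass} we have the pointwise bounds
\[
|\nabla\Delta_l|_t\le\tau_j,\qquad|\nabla\phi|_t\le\tfrac12\lambda\tau_j\phi,\qquad|\nabla\phi'|_t\le\tfrac12\lambda\tau_j\phi' .
\]
Both $\phi-\phi'$ and $(\phi+\phi')\Delta_l$ are invariant and change sign under $c_l$. So \eqref{eqPoin} yields
\[
\|\phi-\phi'\|\le\lambda\tau_j\|\phi\|,\qquad\|(\phi+\phi')\Delta_l\|\le2\tau_j\|\phi\|+\tfrac12\|(\phi+\phi')\Delta_l\| .
\]
It follows that
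\[
\E[\phi^2\Delta_l]=\tfrac12\E[(\phi-\phi')(\phi+\phi')\Delta_l]\le2\lambda\tau_j^2\|\phi\|^2 .
\]
Summing over $l$ gives $\frac{d}{d\lambda}\log\E e^{\lambda\Delta}\le2p\lambda\tau_j^2$. Integrate from $0$ to $1/\tau_j$.
\end{proof}

\section{The Peierls estimate}\label{secPei}
Let $\mathbb{P}$ be the joint law of $h$ and of a configuration $x=x(\sigma)$ sampled from the Gibbs measure on the torus.

\begin{proposition}\label{propPei}
For every $A>0$ there are $\beta_0,\epsilon_0\in(0,\infty)$ such that, if $\beta\ge\beta_0$ and $0<H\le\epsilon_0\beta$, then for every $j_0\le k$ and every site $a_0$ of level $j_0$,
\[
\mathbb{P}\big(a_0\in\Def(x_{j_0})\big)\le e^{-A4^{j_0}} .
\]
\end{proposition}

\subsection{Contours}
The parent of a $j$-block is the $(j+1)$-block containing it. Form a graph on the defects of $x_0,\dots,x_k$ as follows. Two defects of the same level $j<k$ are joined if their parents are within distance $4$ in the lattice of level $j+1$. Any two defects of level $k$ are joined. A defect $z$ of level $j+1$ is joined to all defects of level $j$ in $N(z)$.

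Let $\Gamma$ be a connected component and $\Gamma_j$ its part of level $j$. For $j<k$, write $x_j=\Enc x_{j+1}+g^{(j)}+w_j$ as in Proposition \ref{propSim}(iv). Let $w'_j$ equal $w_j$ on the $(j+1)$-blocks within distance one of a parent of an element of $\Gamma_j$, and zero elsewhere. Let $w'_k:=x_k$ if $\Gamma_k\ne\emptyset$, and $w'_k:=0$ otherwise. We call $(\Gamma_j,w'_j)_{j\le k}$ a \textbf{contour} of $x$. Its \textbf{size} is $n:=|\Gamma_0|$ and its \textbf{flip} is
\[
c:=\sum_{j\le k}\Enc^jw'_j .
\]
Put $n_j:=n/K_j$. Proposition \ref{propSim}(iii) gives $|\Gamma_j|\ge\kappa B_j|\Gamma_{j+1}|$, and hence
\begin{equation}\label{eqsize}
|\Gamma_j|\le n_j .
\end{equation}
In particular, levels with $n_j<1$ are empty. By \eqref{eqgrowth}, $w'_j$ is nonzero at no more than $C2^jn_j$ sites.

\begin{lemma}\label{lemFlip}
The flip satisfies $\partial_ac=\partial_ax$ for $a\in\Gamma_0$, and $\partial_ac=0$ otherwise.
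\end{lemma}
\begin{proof}
Let $y_k:=w'_k$ and $y_j:=\Enc y_{j+1}+w'_j$, so that $y_0=c$. We show by downward induction that $\partial_ay_j=1\{a\in\Gamma_j\}\,\partial_ax_j$. This is clear for $j=k$. Let $j<k$, let $\Pi$ be the set of parents of elements of $\Gamma_j$, and let $a$ be a site of level $j$ with parent $z$.

Suppose that $z$ is at distance more than $2$ from $\Pi$. Then $w'_j$ vanishes on $a+\cE$. Also $z\notin\Gamma_{j+1}$, by Proposition \ref{propSim}(iii). So $\partial_zy_{j+1}=0$, and $\partial_ay_j=0$ by (ii).

Suppose that $z$ is within distance $2$ of $\Pi$. Every defect of $x_j$ whose parent is within distance $4$ of $\Pi$ belongs to $\Gamma_j$. By (iv), this implies $w'_j=w_j$ on $a+\cE$. By (iii), it implies that $z\in\Gamma_{j+1}$ if $z\in\Def(x_{j+1})$. Thus $\partial_z(x_{j+1}+y_{j+1})=0$, and (ii) gives $\partial_ay_j=\partial_ax_j$. If this is nonzero, then $a\in\Gamma_j$.
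\end{proof}

\begin{lemma}\label{lemCount}
Suppose $n_j\ge1$. Among the contours of size $n$ with $a_0\in\Gamma_{j_0}$, over all $x$, the data $(\Gamma_i,w'_i)_{i\ge j}$ take at most $\exp(C2^jn_j)$ values.
\end{lemma}
\begin{proof}
Since $n_{i+1}\le n_i/4$, it is enough to show that the data of a level $i$ with $n_i\ge1$ take at most $\exp(C2^in_i)$ values, given the data of the higher levels. For $i=k$ this is clear from \eqref{eqgrowth}.

Let $i<k$. Take as roots the elements of $\Gamma_{i+1}$, or the single defect $a_0$ if $\Gamma_{i+1}=\emptyset$. Edges change the level by at most one. So there is a forest in $\Gamma$ that joins each defect of level at most $i$ to a root and has no other vertices. Draw its edges as straight segments between centers of blocks. The edge leading from a defect of level $l$ towards the root has length at most $C\ell_{l+1}$. By \eqref{eqsize}, the total length is at most
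\[
C\sum_{l\le i}n_l\ell_{l+1}=Cn\sum_{l\le i}\kappa^{-l}B_l\le2Cn_i\ell_{i+1}.
\]
A tree of length $\lambda$ meets at most $C(1+\lambda/\ell_{i+1})$ blocks of level $i+1$, and there are at most $n_i$ roots. So the forest meets at most $Cn_i$ such blocks. Each connected component of this set of blocks contains a root, and hence there are at most $e^{Cn_i}$ possible sets. Given the set, $\Gamma_i$ and $w'_i$ are specified by $b_i+1$ bits at each of at most $Cn_iB_i^2$ sites. Now use \eqref{eqgrowth}.
\end{proof}

\subsection{Proof of Proposition \ref{propPei}}
We may assume that $A$ is large. We consider only contours with $a_0\in\Gamma_{j_0}$, so $n\ge K_{j_0}\ge4^{j_0}$. Call $h$ \textbf{good} if, for all such contours,
\begin{equation}\label{eqgood}
\log\frac{Z(ch)}{Z(h)}\le\gamma\beta n\qquad\text{and}\qquad2H\sum_{a\in\Gamma_0}\sum_{u\in\mathcal{C}_a}|h_u|\le\gamma\beta n .
\end{equation}
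With $c^{(j)}:=\sum_{i\ge j}\Enc^iw'_i$ we have
\[
F(ch)-F(h)=\sum_{j:\,n_j\ge1}\big[F(c^{(j)}h)-F(c^{(j+1)}h)\big].
\]
The $j$-th term depends only on the data of levels $i\ge j$. It has the law of $F((\Enc^jw'_j)h)-F(h)$. Fix $n$ and $j$. By Proposition \ref{propScr} and Lemma \ref{lemCount}, the probability that this term exceeds $2^{-j-1}\gamma\beta n/H$ for some contour of size $n$ is at most
\[
\exp\Big[C2^jn_j-\frac{\gamma\beta}{2C_1H}4^jn_j\Big]\le\exp(-3A4^jn_j),
\]
provided $\epsilon_0$ is small. The sum in the second condition of \eqref{eqgood} has at most $Cn$ terms. By Lemma \ref{lemCount} with $j=0$ and an exponential moment bound, that condition fails for some contour of size $n$ with probability at most $\exp(Cn-\gamma\beta n/2H)\le e^{-3An}$.

If $n_j\ge1$ and $n_{j_0}\ge1$, then $4^jn_j$ is at least as large as each of $4^{j_0}$, $4^j$ and $n/K_j$. Summing over $n$ and $j$, and using \eqref{eqgrowth}, we get for large $A$
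\[
\mathbb{P}(h\text{ is not good})\le2e^{-A4^{j_0}}\sum_{j\ge0}K_je^{-A4^j}\le\tfrac12e^{-A4^{j_0}} .
\]

Now fix a contour of size $n$ with flip $c$. The pair $(\sigma,h)$ has density $W(\sigma,h)/Z(h)$ with respect to the product of counting measure and Gaussian measure, and this product is preserved by $(\sigma,h)\mapsto(c\sigma,ch)$. If $h$ is good and $x(\sigma)$ has the given contour, then Lemma \ref{lemFlip}, \eqref{eqgain} and \eqref{eqgood} give
\[
\frac{W(\sigma,h)}{Z(h)}\le e^{(C-2\gamma\beta)n}\,\frac{W(c\sigma,ch)}{Z(ch)} .
\]
So this event has probability at most $e^{(C-2\gamma\beta)n}$. There are at most $e^{Cn}$ contours of size $n$. For large $\beta$, the sum over $n\ge4^{j_0}$ is at most $\frac12e^{-A4^{j_0}}$. \qed

\section{Disorder chaos and incongruent states}\label{secMain}
Call a $(j+1)$-block $z$ \textbf{damaged} in $x$ if $N(z)$ contains a defect of $x_j$. Let $\delta_j:=9B_j^2e^{-A4^j}$. Fix $A$ so that $\sum_j\delta_j\le1/32$, take $\beta_0,\epsilon_0$ from Proposition \ref{propPei}, and set
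\[
H_0:=\max\{64b_0,\epsilon_0\beta_0\},\qquad c_0:=\frac1{3R^2}.
\]
From now on $H_0\le H\le\epsilon_0\beta$. On the torus, a given $(j+1)$-block is then damaged with probability at most $\delta_j$.

Consider two configurations $x,x'$ and a region that is a finite union of $(j+1)$-blocks. Let $\rho_j$ be the fraction of its $j$-blocks where $x_j=x'_j$. Let $\varphi_j$ and $\varphi'_j$ be the fractions of its $(j+1)$-blocks that are damaged in $x$ and in $x'$. By Proposition \ref{propSim}(v),
\begin{equation}\label{eqspread}
\rho_j\le\rho_{j+1}+\theta_j+\varphi_j+\varphi'_j .
\end{equation}

\subsection{Disorder chaos}
Consider the torus of Section \ref{secScr}, and assume that its central $k$-block $Q$ has at least $m_k$ free bits. Given $h$, construct conditionally independent fields $h^1,h^2,\dots$ by resampling each cell of $h$ independently with probability $1/k$. Let $x^1,x^2,\dots$ be conditionally independent samples from the corresponding Gibbs measures.

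\begin{proposition}\label{propChaos}
For $j\le k$, the expected fraction of $j$-blocks in $Q$ where $x^1_j=x^2_j$ is at most
\[
2^{-m_k}+(1-1/k)^{2^k/3}+\sum_{l\ge j}(\theta_l+2\delta_l).
\]
\end{proposition}
\begin{proof}
By \eqref{eqspread}, it suffices to bound $\mathbb{P}(x^1_k(Q)=x^2_k(Q))$ by the first two terms. For $y\in\F^{b_k}$, let $f^y(h)$ be the Gibbs probability that $x_k(Q)=y$. Then
\begin{equation}\label{eqnoise}
\mathbb{P}\big(x^1_k(Q)=x^2_k(Q)\big)=\sum_y\sum_S(1-1/k)^{2|S|}\|f^y_S\|^2 .
\end{equation}
Since $\sum_y\|f^y\|^2\le1$, the sets with $|S|\ge2^k/3$ contribute at most $(1-1/k)^{2^k/3}$.

Let $Y\subseteq\F^{b_k}$ be spanned by the free bits at $Q$. Each $y'\in Y$, placed at $Q$, is a solution of level $k$, so $c:=\Enc^ky'$ is a solution. By \eqref{eqsym} and Proposition \ref{propSim}(ii), $f^y\circ g=f^{y+g_k(Q)}$ for every solution $g$. If $|S|<2^k/3$, then Lemma \ref{lemHide} gives a solution $g$ with $g_k=0$ that agrees with $c$ on $S+\cE$. Hence
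\[
f^{y+y'}_S=f^y_S\circ c=f^y_S\circ g=f^y_S .
\]
For these $S$ we may therefore replace $f^y$ in \eqref{eqnoise} by $\bar f^y:=|Y|^{-1}\sum_{y'\in Y}f^{y+y'}$. We have $\bar f^y\le|Y|^{-1}$ and $\sum_y\bar f^y=1$. So these sets contribute at most $\sum_y\|\bar f^y\|^2\le2^{-m_k}$.
\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: a sequence of Gibbs states.} Sample a tower $\mathcal{T}$ and an independent field $h$ on $\Z^2$. Let $Q$ be the $k$-block containing the origin. Wrap the system of level $k$ on the $9\times9$ blocks centered at $Q$ into a torus, and give this torus the field $h$. By locality, the lower systems, decoders and couplings of the torus agree in $Q$ with those of $\mathcal{T}$. By Proposition \ref{propSim}(i), $Q$ has at least $m_k$ free bits. Let $\mu^1_k,\mu^2_k,\dots$ be the Gibbs measures on the torus for the resampled fields $h^1,h^2,\dots$. Regard them as measures on $\{-1,+1\}^{\Z^2}$ by setting all other spins to $+1$.

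By compactness, $(\mathcal{T},h,\mu^1_k,\mu^2_k,\dots)$ converges in law along a subsequence to some $(\mathcal{T},h,\mu^1,\mu^2,\dots)$. Given $(\mathcal{T},h)$, the $\mu^i$ are exchangeable. Any fixed finite set lies deep inside $Q$ with probability tending to one, so the limit law is translation invariant. On any fixed finite set we also have $h^i=h$ with probability tending to one. The equations defining a Gibbs state therefore pass to the limit. So each $\mu^i$ is almost surely a Gibbs state for the \emph{same} couplings and field $(J,h)$.

\emph{Step 2: the states are far apart.} Write $s^i_u:=\mu^i(\sigma_u)$, and let $O$ be the set of the $2b_0$ principal spins in the square of level $0$ that contains the origin. Define
\begin{align*}
\rho_j&:=(\mu^1\otimes\mu^2)\big(x_j=x'_j\text{ at the $j$-block containing the origin}\big),\\
\varphi^i_j&:=\mu^i\big(\text{the $(j+1)$-block containing the origin is damaged}\big),\\
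\psi^i&:=\sum_{u\in O}\big(1-(s^i_u)^2\big).
\end{align*}
These are bounded continuous functions of $(\mathcal{T},\mu^1,\mu^2)$. Before the limit is taken, their expectations equal those of their averages over $Q$, by stationarity of $\mathcal{T}$. Propositions \ref{propPei} and \ref{propChaos} give
\[
\E\varphi^i_j\le\delta_j,\qquad\lim_{j\to\infty}\E\rho_j=0 .
\]
On the torus, Gaussian integration by parts gives $H\,\E[1-\langle\sigma_u\rangle^2]=\E[h_u\langle\sigma_u\rangle]\le1$. Hence $\E\psi^i\le2b_0/H\le1/32$.

Denote spatial averages, which exist by the ergodic theorem, by a bar. Let
\[
\Psi(\mu^i):=\bar\psi^i+\sum_j\bar\varphi^i_j .
\]
Then $\E\Psi(\mu^i)\le1/16$, so $\Psi(\mu^i)\le1/8$ with probability at least $1/2$. By Fatou's lemma, $\liminf_j\bar\rho_j=0$ almost surely. Summing \eqref{eqspread} over $j$ and using \eqref{eqtheta}, we get
\[
\bar\rho_0\le\frac14+\sum_j(\bar\varphi^1_j+\bar\varphi^2_j).
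\]
On the other hand, if the bits at a site differ then some principal spin differs. So
\[
1-\rho_0\le\sum_{u\in O}\frac{1-s^1_us^2_u}2\le\frac{\psi^1}2+\frac12\sum_{u\in O}|s^1_u-s^2_u| .
\]
A square of level $0$ contains $R^2$ sites. We conclude that, almost surely,
\begin{equation}\label{eqfar}
\Psi(\mu^1)\le\tfrac18\text{ and }\Psi(\mu^2)\le\tfrac18\quad\Longrightarrow\quad d(\mu^1,\mu^2)\ge R^{-2}=3c_0 .
\end{equation}

\emph{Step 3: uncountably many states.} By de Finetti's theorem, the $\mu^i$ are conditionally i.i.d.\ with a random law. With positive probability this law charges the set $\{\Psi\le1/8\}$. Conditioning it on that set and using \eqref{eqfar}, we see that the following event has positive probability: there is a probability measure $\pi$ on the Gibbs states for $(J,h)$ such that $d(\mu,\mu')\ge3c_0$ for $\pi\otimes\pi$-almost every pair.

This event is a projection of a Borel set, hence universally measurable, and it is translation invariant. The pair $(J,h)$ is ergodic, because $J$ is ergodic and $h$ is i.i.d.\ and independent of $J$. So the event has probability one. On it, every $d$-ball of radius $c_0$ is $\pi$-null, and hence countably many such balls cannot cover the Gibbs states. A maximal set of Gibbs states at mutual distances at least $c_0$ is therefore uncountable.
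\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $I_L(u)$ be the supremum in \eqref{eqmain} with the origin replaced by $u$ and $\Lambda_L$ by $u+\Lambda_L$. Any two Gibbs states satisfy $|\mu(\sigma_u)-\mu'(\sigma_u)|\le I_L(u)$ for all $u$. By the ergodic theorem, almost surely $d(\mu,\mu')\le\E I_L(0)$ for all pairs of Gibbs states. Now apply Theorem \ref{thm2}.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{secCor}
\begin{proof}[Proof of Corollary \ref{cor}]
Only uniqueness remains to be shown. We argue as in Section 4 of \cite{CJN18} for large fields. As the neighbors of $u$ vary, the conditional probability that $\sigma_u=+1$ changes by at most
\[
p_u:=\tfrac12\big[\tanh(Hh_u+8\beta)-\tanh(Hh_u-8\beta)\big].
\]
By \cite{BM94}, the Gibbs state is unique if independent site percolation with probabilities $p_u$ has no infinite cluster. Averaged over $h$, this is Bernoulli percolation with parameter $\E p_0$ on a graph of degree eight. It has no infinite cluster if $\E p_0<1/7$. Finally, $p_0\le8\beta$, and $\E p_0\to0$ as $H\to\infty$ with $\beta$ fixed.
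\end{proof}

\begin{thebibliography}{99}
\bibitem{AHP20} M. Aizenman, M. Harel and R. Peled, Exponential decay of correlations in the 2D random field Ising model, \emph{J. Stat. Phys.} \textbf{180} (2020).
\bibitem{AP19} M. Aizenman and R. Peled, A power-law upper bound on the correlations in the 2D random field Ising model, \emph{Comm. Math. Phys.} \textbf{372} (2019).
\bibitem{AW90} M. Aizenman and J. Wehr, Rounding effects of quenched randomness on first-order phase transitions, \emph{Comm. Math. Phys.} \textbf{130} (1990).
\bibitem{ANS19} L.-P. Arguin, C. M. Newman and D. L. Stein, A relation between disorder chaos and incongruent states in spin glasses on $\Z^d$, arXiv:1803.02308.
\bibitem{BM94} J. van den Berg and C. Maes, Disagreement percolation in the study of Markov fields, \emph{Ann. Probab.} \textbf{22} (1994).
\bibitem{BLR93} M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, \emph{J. Comput. System Sci.} \textbf{47} (1993).
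\bibitem{CFI92} J.-Y. Cai, M. F\"urer and N. Immerman, An optimal lower bound on the number of variables for graph identification, \emph{Combinatorica} \textbf{12} (1992).
\bibitem{CJN18} F. Camia, J. Jiang and C. M. Newman, A note on exponential decay in the random field Ising model, \emph{J. Stat. Phys.} \textbf{173} (2018).
\bibitem{Cha14} S. Chatterjee, \emph{Superconcentration and Related Topics}, Springer, 2014.
\bibitem{Cha18} S. Chatterjee, On the decay of correlations in the random field Ising model, \emph{Comm. Math. Phys.} \textbf{362} (2018).
\bibitem{Cha23} S. Chatterjee, Spin glass phase at zero temperature in the Edwards--Anderson model, arXiv:2301.04112.
\bibitem{CKS24} W.-K. Chen, H. Kim and A. Sen, Disorder chaos in short-range, diluted, and L\'evy spin glasses, arXiv:2404.09409.
\bibitem{DHP24} P. Dario, M. Harel and R. Peled, Quantitative disorder effects in low-dimensional spin systems, arXiv:2101.01711.
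\bibitem{DX21} J. Ding and J. Xia, Exponential decay of correlations in the two-dimensional random field Ising model, \emph{Invent. Math.} \textbf{224} (2021).
\bibitem{DZ24} J. Ding and Z. Zhuang, Long range order for random field Ising and Potts models, \emph{Comm. Pure Appl. Math.} \textbf{77} (2024).
\bibitem{DRS12} B. Durand, A. Romashchenko and A. Shen, Fixed-point tile sets and their applications, \emph{J. Comput. System Sci.} \textbf{78} (2012).
\bibitem{FFS84} D. S. Fisher, J. Fr\"ohlich and T. Spencer, The Ising model in a random magnetic field, \emph{J. Stat. Phys.} \textbf{34} (1984).
\bibitem{Gac01} P. G\'acs, Reliable cellular automata with self-organization, \emph{J. Stat. Phys.} \textbf{103} (2001).
\bibitem{Gol17} O. Goldreich, \emph{Introduction to Property Testing}, Cambridge University Press, 2017.
\bibitem{HLW06} S. Hoory, N. Linial and A. Wigderson, Expander graphs and their applications, \emph{Bull. Amer. Math. Soc.} \textbf{43} (2006).
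\bibitem{HF87} D. A. Huse and D. S. Fisher, Pure states in spin glasses, \emph{J. Phys. A} \textbf{20} (1987).
\bibitem{IM75} Y. Imry and S.-K. Ma, Random-field instability of the ordered state of continuous symmetry, \emph{Phys. Rev. Lett.} \textbf{35} (1975).
\bibitem{ISW03} Y. Ishai, A. Sahai and D. Wagner, Private circuits: securing hardware against probing attacks, in \emph{CRYPTO 2003}, Springer, 2003.
\bibitem{NS01} C. M. Newman and D. L. Stein, Are there incongruent ground states in 2D Edwards--Anderson spin glasses?, \emph{Comm. Math. Phys.} \textbf{224} (2001).
\bibitem{PY91} C. H. Papadimitriou and M. Yannakakis, Optimization, approximation, and complexity classes, \emph{J. Comput. System Sci.} \textbf{43} (1991).
\bibitem{PSBRK25} B. Placke, G. M. Sommers, N. P. Breuckmann, T. Rakovszky and V. Khemani, Expansion creates spin-glass order in finite-connectivity models: a rigorous and intuitive approach from the theory of LDPC codes, arXiv:2507.13342.
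\end{thebibliography}
\end{document}
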